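\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}[2]{\langle #1,#2\rangle}

\title[Degree and class degree as sums of multiplicities]{A short proof that degree and class degree are sums of multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoo proved that the degree of a finite-to-one factor map over an ergodic measure $\nu$ is the sum of the multiplicities of the ergodic lifts of $\nu$, and that the class degree of a factor code on a shift of finite type is the sum of the class multiplicities of the class maximal lifts. We prove both formulas by one short argument. Multiplicities are read off from a single invariant function, and a degree joining is obtained from a single orbit. We also give direct proofs of the existence and uniqueness of class maximal measures, so that no part of the structure theory of factor codes is assumed.
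\end{abstract}

\maketitle

\section{Introduction}

It is well known that an ergodic measure can have fewer ergodic lifts than a typical point has preimages. The standard example \cite{Wal86} is the 2-to-1 code $\pi(x)_i=x_i+x_{i+1} \pmod 2$ on the full 2-shift. The Bernoulli measures with parameters $\alpha$ and $1-\alpha$ have the same image, and for $\alpha\ne\frac12$ each accounts for one of the two points in a typical fiber. At $\alpha=\frac12$ they merge into one lift, which ought to be counted twice.

Yoo \cite{Yoo15,Yoo18} showed that such a count is always possible. If $\pi$ is $d$-to-one over almost every point for an ergodic measure $\nu$, then the ergodic lifts of $\nu$ have positive integer multiplicities with sum $d$. The multiplicity of a lift is defined there as the number of times it occurs as a margin of a degree joining. It is then identified with the number of atoms of the conditional measures of the lift.

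For infinite-to-one codes on shifts of finite type, Petersen, Quas and Shin \cite{PQS} bounded the number of ergodic lifts of maximal entropy. Allahbakhshi and Quas \cite{AQ} divided each fiber into finitely many transition classes and improved the bound to the number of classes in a typical fiber, the class degree. Their bound was extended to relative equilibrium states in \cite{Yoo14,AAY}. In response to a question from \cite{AHJ}, Yoo \cite{Yoo15} grouped the ergodic lifts according to the transition classes they occupy and proved that each group contains a measure of largest entropy, called class maximal. Using a uniqueness result from \cite{Yoo14}, he concluded that the class degree is the sum of the class multiplicities of these measures.

We reprove these results in their full generality, treating two settings at once. In both, $\nu$ is an ergodic measure on $Y$ which need not have full support.
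\begin{enumerate}
\item[(F)] $\pi:X\to Y$ is a factor map between topological dynamical systems, $\nu$-almost every fiber is finite, and a \emph{class} is a single point.
\item[(T)] $\pi:X\to Y$ is a factor code on a shift of finite type, not necessarily irreducible, and a \emph{class} is a transition class.
\end{enumerate}
The main result is Theorem~\ref{thm:main}. Its form for class maximal measures is Corollary~\ref{cor:maximal}.

The proof rests on one observation. For a lift $\mu$, the conditional $\mu$-mass of the class of $x$ is an invariant function of $x$, so it is constant with respect to \emph{every} ergodic lift. It follows that an ergodic lift is spread evenly over a fixed number of classes, and that two ergodic lifts occupy either the same classes or disjoint ones. To see that no class is left over, we pick a point in each class of one typical fiber and average along the orbit of this tuple.

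The earlier proofs first construct a degree joining, prove its universality and uniqueness, and then extract the conditional measures from it. In \cite{Yoo15} this is done separately in the two settings, and (T) requires an auxiliary subshift, a theorem from \cite{AQ} and a combinatorial lemma on margins. The published version \cite{Yoo18} treats (F). The decomposition theorem of \cite{Yoo17} offers a route from (F) to (T) for irreducible $X$ and fully supported $\nu$, through the theory of minimal transition blocks. Our proof of the formula needs none of these steps.

Several ingredients are borrowed. The observation above extends the classical argument that a finite ergodic extension has uniform conditional measures, which is part of Rokhlin's skew product theorem \cite[Theorem 3.18]{Gla}. The descriptions of multiplicity that we arrive at are Yoo's, as is the use of the open set of pairs with a bi-transition \cite{Yoo14,Yoo15}. The uniqueness proof in the last section, which Theorem~\ref{thm:main} does not need, follows the strategy of \cite{PQS,Yoo14,AAY}: splice two random points and gain entropy. Splicing at one random position in each long block lets us dispense with the transition blocks and jump extensions of \cite{Yoo14}.

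\section{Background}

A topological dynamical system is a homeomorphism of a compact metric space, and measures are Borel probability measures. Shift spaces are two-sided and have finite alphabets. Throughout, $\pi:(X,T)\to(Y,S)$ and $\nu$ are as in (F) or (T), and ``a.e.\ $y$'' refers to $\nu$. A \emph{lift} is an invariant measure $\mu$ on $X$ with $\pi\mu=\nu$.

We use disintegration, the ergodic theorem and ergodic decomposition, together with the following standard fact. If an invariant measure projects equivariantly to an ergodic measure, then almost all of its ergodic components have the same projection, and so does the measure obtained by conditioning it on an invariant set of positive measure.

Let $X^r_\pi\subset X^r$ be the closed set of $r$-tuples whose coordinates have a common image. We write $[x]$ for the class of $x$, $x\sim x'$ when $[x]=[x']$, and $C\subset X^2_\pi$ for the set of such pairs. The number of classes in $\pi^{-1}(y)$ is denoted by $c(y)$.

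In setting (F), let $Y_{r,j}$ be the set of points having $r$ preimages at mutual distances at least $1/j$. It is closed, by compactness. So the invariant set $\{y:c(y)\ge r\}=\bigcup_jY_{r,j}$ is Borel, and $c(y)$ is a.e.\ equal to a constant $d$. For a finite-to-one code on an irreducible sofic shift, the degree $d_\pi$ is the common number of preimages of the doubly transitive points \cite[Corollary 9.1.14]{LM}. Thus $d=d_\pi$ when $\nu$ has full support.

In setting (T), write $x\to x'$ if $\pi x=\pi x'$ and, for every $n$, some point of this fiber agrees with $x$ on $(-\infty,n]$ and with $x'$ from some coordinate on. The relation $x\sim x'$ means that $x\to x'$ and $x'\to x$ \cite{AQ}. It is unaffected by recoding, so we assume that $X$ is a 1-step shift on an alphabet $\cA$ and that $\pi$ is a 1-block code. We write $\sigma$ for the shift.

A \emph{bi-transition} for $(x,x')\in X^2_\pi$ on $[s,t]$, where $s<t$, is a pair of $X$-words with image $(\pi x)_{[s,t]}$, one running from $x_s$ to $x'_t$ and the other from $x'_s$ to $x_t$. Let $U_L$ be the set of pairs with a bi-transition on $[0,L]$. The set $U=\bigcup_LU_L$ is open in $X^2_\pi$.

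\begin{lemma}\label{lem:open}
In setting (T), the sets $U_L$ increase with $L$, and the sets $\sigma^{-n}U$, $n\ge0$, decrease to $C$. In particular, $C$ is an invariant Borel set, and $U\setminus C$ is null for every invariant measure. Two points of a fiber that agree at infinitely many positive coordinates are equivalent, and $c(y)\le|\cA|$ for all $y$.
\end{lemma}
\begin{proof}
A bi-transition extends to any larger interval by following $x$ and $x'$. This gives both monotonicity statements. Since $X$ is 1-step, $x\sim x'$ says exactly that a bi-transition starts at every $n\ge0$. So $C=\bigcap_n\sigma^{-n}U$, and an invariant measure gives the same mass to all the sets in this decreasing intersection. If $x_n=x'_n$, then the words of $x'$ and $x$ on $[n,n+1]$ form a bi-transition, so infinitely many agreements to the right imply $x\sim x'$. Among any $|\cA|+1$ points of a fiber, some two agree infinitely often to the right.
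\end{proof}

\section{Relative joinings}

An \emph{$r$-fold relative joining} is an invariant measure on $X^r_\pi$ whose margins are lifts of $\nu$. It is \emph{separating} if the coordinates of almost every tuple lie in $r$ different classes. An example of a relative joining is the relatively independent joining $\mu\otimes_\nu\mu'=\int\mu_y\otimes\mu'_y\,d\nu(y)$ of two lifts with disintegrations $\{\mu_y\}$ and $\{\mu'_y\}$, and similarly for more factors.

\begin{lemma}\label{lem:orbit}
For a.e.\ $y$, there is a separating $c(y)$-fold relative joining.
\end{lemma}
\begin{proof}
Let $y$ be generic for $\nu$, with $r=c(y)<\infty$. Choose points $x^{(1)},\dots,x^{(r)}$, one from each class over $y$, and let $\lambda$ be a weak$^*$ limit point of
\[
\frac1n\sum_{t=0}^{n-1}\delta_{(T^tx^{(1)},\dots,T^tx^{(r)})}.
\]
Then $\lambda$ is a relative joining. The $\lambda$-measure of a closed set is at least the lower frequency with which this orbit visits it.

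In setting (T), for $i\ne j$ the orbit of $(x^{(i)},x^{(j)})$ eventually stays in the closed set $X^2_\pi\setminus U$, by Lemma~\ref{lem:open}. This set is disjoint from $C$, so $\lambda$ is separating.

In setting (F), we may assume that $r=d$ and that $y$ visits each $Y_{d,j}$ with frequency $\nu(Y_{d,j})$. Whenever $S^ty\in Y_{d,j}$, the points $T^tx^{(i)}$ are at mutual distances at least $1/j$, because they are all the preimages of $S^ty$. This closed condition therefore has $\lambda$-measure at least $\nu(Y_{d,j})$, which tends to $1$ as $j\to\infty$.
\end{proof}

\section{Multiplicity}

For each lift $\mu$, fix an invariant Borel set of full $\nu$-measure on which $c(y)<\infty$, $\mu_y(\pi^{-1}y)=1$ and $T\mu_y=\mu_{Sy}$. Put $\mu_y=0$ off this set. The function
\[
w_\mu(x)=\mu_{\pi x}([x])
\]
is then Borel, invariant and constant on classes. For two lifts, define
\[
\ov{\mu}{\mu'}=(\mu\otimes_\nu\mu')(C)=\int w_\mu\,d\mu'=\int w_{\mu'}\,d\mu.
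\]
We say that $\mu_y$ \emph{charges} a class if it gives the class positive mass.

\begin{lemma}\label{lem:weights}
Let $\mu,\mu'$ be ergodic lifts.
\begin{enumerate}
\item The number $m(\mu):=1/\ov\mu\mu$ is a positive integer. For a.e.\ $y$, the measure $\mu_y$ charges exactly $m(\mu)$ classes and gives each of them mass $1/m(\mu)$.
\item If $\ov\mu{\mu'}>0$, then $\mu_y$ and $\mu'_y$ charge the same classes for a.e.\ $y$. If $\ov\mu{\mu'}=0$, then for a.e.\ $y$ they charge no common class.
\end{enumerate}
\end{lemma}
\begin{proof}
Being invariant, $w_\mu$ is $\mu'$-a.e.\ equal to its integral. So for a.e.\ $y$,
\[
\mu_y(E)=\ov\mu{\mu'}\quad\text{for every class $E$ charged by $\mu'_y$.}
\]
Taking $\mu'=\mu$ gives (1), since the masses of the charged classes add up to one. The same identity and the symmetry of $\ov\mu{\mu'}$ give (2).
\end{proof}

We call $m(\mu)$ the \emph{multiplicity} of $\mu$. Let $B_\mu=\{w_\mu>0\}$. This is an invariant union of classes, and $m(\mu)w_\mu$ is its indicator function over a.e.\ $y$. Hence, for every lift $\mu'$,
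\begin{equation}\label{eq:mass}
\mu'(B_\mu)=m(\mu)\ov\mu{\mu'}.
\end{equation}
Following \cite{Yoo15}, two lifts are \emph{parallel} if they are the margins of a relative joining carried by $C$. In setting (F) this just means that they are equal.

\begin{lemma}\label{lem:parallel}
A lift $\mu'$ is parallel to an ergodic lift $\mu$ if and only if $\mu'(B_\mu)=1$.
\end{lemma}
\begin{proof}
Parallel lifts give the same mass to any Borel union of classes, and $\mu(B_\mu)=1$. Conversely, if $\mu'(B_\mu)=1$, condition $\mu\otimes_\nu\mu'$ on the invariant set $C$, which has measure $1/m(\mu)$. The first margin is $\mu$, by ergodicity. The second has density $m(\mu)w_\mu=1$ with respect to $\mu'$.
\end{proof}

Thus two ergodic lifts are parallel exactly when they charge the same classes over a.e.\ $y$. This is an equivalence relation, and we call its equivalence classes \emph{families}. Multiplicity is constant on each family. In setting (F), a family is a single measure.

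\begin{theorem}\label{thm:main}
In either setting, the ergodic lifts of $\nu$ form finitely many families. Let $\mu_1,\dots,\mu_k$ represent them and put $m_i=m(\mu_i)$. Then for a.e.\ $y$, every class over $y$ is charged by exactly one of the measures $(\mu_i)_y$, and $c(y)$ equals the constant
\[
c=m_1+\dots+m_k.
\]
Moreover, there is an ergodic separating $c$-fold relative joining, and every such joining has exactly $m_i$ margins parallel to $\mu_i$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:weights}, lifts from different families charge disjoint sets of classes. Since $c(y)$ is a.e.\ bounded, there are finitely many families. Put $B_i=B_{\mu_i}$. Over a.e.\ $y$, the set $B=\bigcup_iB_i$ consists of exactly $\sum_im_i$ classes, so $\sum_im_i\le c(y)$.

Every ergodic lift is carried by $B$, and hence so is every lift, by ergodic decomposition. Let $y$ and $\lambda$ be as in Lemma~\ref{lem:orbit}. A $\lambda$-typical tuple consists of $c(y)$ inequivalent points of $B$ in a typical fiber. Therefore $c(y)\le\sum_im_i$, which proves the formula and shows that $B$ fills almost every fiber.

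Almost every ergodic component of $\lambda$ is again a separating $c$-fold relative joining. For any such ergodic joining, a typical tuple meets each class of its fiber once, so exactly $m_i$ of its coordinates lie in $B_i$. The margins are ergodic. By Lemma~\ref{lem:parallel}, a given coordinate lies in $B_i$ with probability one if its margin is parallel to $\mu_i$, and with probability zero otherwise.
\end{proof}

The constant $c$ is the degree of $\nu$ in setting (F) and its class degree in setting (T). The joinings in the theorem are the \emph{degree joinings} and \emph{class degree joinings} of \cite{Yoo15}, and we use the first name for both. The last assertion says that $m(\mu)$ is the multiplicity, or class multiplicity, as defined there. So Theorem~\ref{thm:main} contains both of Yoo's formulas, and Lemma~\ref{lem:weights} gives two of his other descriptions of multiplicity. The remaining structure follows quickly. We keep the notation $\mu_i,m_i,B_i$.

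\begin{corollary}\label{cor:structure}
The following hold in either setting.
\begin{enumerate}
\item A finite list of ergodic lifts is the list of margins of an ergodic separating relative joining if and only if, for each $i$, at most $m_i$ of its entries are parallel to $\mu_i$. In particular, $m(\mu)$ is the largest $r$ for which $\mu$ has a separating $r$-fold relative self-joining.
\item For an ergodic lift $\mu$ and a.e.\ $y$, every class charged by $\mu_y$ contains a point generic for $\mu$. In setting (F), almost every fiber consists of $m_i$ points generic for $\mu_i$, for $1\le i\le k$, and $\sum_i(m_i/d)\mu_i$ is the lift whose conditional measures are uniform on the fibers.
\item Let $\lambda$ be a degree joining and $\lambda'$ an ergodic $r$-fold relative joining. There are a map $g:\{1,\dots,r\}\to\{1,\dots,c\}$ and a joining of $\lambda$ and $\lambda'$ under which $x'^{(t)}\sim x^{(g(t))}$ almost surely for each $t$. If $\lambda'$ is also a degree joining, then $g$ is a permutation.
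\end{enumerate}
\end{corollary}
\begin{proof}
(1) The condition is necessary, even for nonergodic joinings, since $B_i$ contains only $m_i$ classes of a typical fiber. If it holds, form the relatively independent joining of the list. Given $y$, the classes of the coordinates are independent, and each is uniform among the $m_i$ classes of the appropriate $B_i$. So they are distinct with positive probability. Condition on this invariant event and take an ergodic component.

(2) For a.e.\ $y$, the measure $\mu_y$ is carried by the points generic for $\mu$. Now apply Lemma~\ref{lem:weights} and Theorem~\ref{thm:main}.

(3) We argue as in \cite{Yoo15}. Under $\lambda\otimes_\nu\lambda'$, each $x'^{(t)}$ is equivalent to exactly one $x^{(g(t))}$. The random map $g$ is invariant and has finitely many possible values, so we may condition on one of them. It is injective if $\lambda'$ is separating.
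\end{proof}

\section{Thermodynamic formalism}

We now work in setting (T). Let $\cS_i$ be the set of all lifts, ergodic or not, that are parallel to $\mu_i$. By Lemma~\ref{lem:parallel}, these are the lifts with $\mu(B_i)=1$. For a continuous function $f$ on $X$, let $\cS_{i,f}$ be the set of measures that maximize
\[
P_f(\mu)=h(\mu)+\int f\,d\mu
\]
over $\cS_i$. The ergodic members of the sets $\cS_{i,0}$ are the \emph{class maximal} lifts. We use the fact that entropy is affine and upper semicontinuous on the invariant measures of a shift space \cite[Theorems 8.1 and 8.2]{Wal82}.

\begin{theorem}\label{thm:exist}
For every $i$ and every continuous $f$, the sets $\cS_i$ and $\cS_{i,f}$ are nonempty, compact and convex, and $\cS_{i,f}$ is the closed convex hull of its ergodic members.
\end{theorem}
\begin{proof}
We show that $\mu\mapsto\mu(B_i)$ is continuous on the compact set of lifts. By \eqref{eq:mass} and Lemma~\ref{lem:open},
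\[
\mu(B_i)=m_i\sup_L\,(\mu_i\otimes_\nu\mu)(U_L).
\]
For fixed $L$, the quantity $(\mu_i\otimes_\nu\mu)(U_L)$ is a finite sum of integrals $\int_V g\circ\pi\,d\mu$, where $V$ is a cylinder and $g(y)$ is the $(\mu_i)_y$-measure of another cylinder. Replacing $g$ by a continuous function $g'$ changes such an integral by at most $\|g-g'\|_{L^1(\nu)}$, whatever the lift $\mu$. So these integrals are continuous in $\mu$, and $\mu(B_i)$ is lower semicontinuous. Since $\sum_i\mu(B_i)=1$, each term is continuous.

Hence $\cS_i$ is compact. It is convex and contains $\mu_i$. As $P_f$ is affine and upper semicontinuous, $\cS_{i,f}$ is nonempty, compact and convex. If a member of $\cS_{i,f}$ is a proper convex combination of two invariant measures, then both are lifts, both are carried by $B_i$, and both maximize $P_f$. So the extreme points of $\cS_{i,f}$ are ergodic, and the Krein--Milman theorem applies.
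\end{proof}

By Corollary~\ref{cor:structure}(2), every transition class over a.e.\ $y$ therefore contains a generic point for an ergodic member of some $\cS_{i,f}$. This answers Question B$'$ of \cite{Yoo15}.

We turn to uniqueness. A continuous function $f$ satisfies \emph{Bowen's condition} if there is a constant $D$ such that, for all $r\ge1$,
\[
\Bigl|\sum_{t=0}^{r-1}\bigl(f(\sigma^tu)-f(\sigma^tv)\bigr)\Bigr|\le D\quad\text{whenever }u_{[0,r)}=v_{[0,r)}.
\]
The condition is unaffected by recoding. It holds for every function of summable variation, and in particular for $f=0$.

\begin{theorem}\label{thm:unique}
If $f$ satisfies Bowen's condition, then each $\cS_{i,f}$ consists of one ergodic measure.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exist}, it suffices to rule out distinct ergodic $\mu,\mu'\in\cS_{i,f}$. Let $(x,x')$ be a random pair with law $\mu\otimes_\nu\mu'$, and let $y=\pi x$. Since $\ov\mu{\mu'}>0$, we can fix $L$ with $p:=\Pr((x,x')\in U_L)>0$.

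Let $q$ be a large integer. Some word has different frequencies for $\mu$ and $\mu'$. So by the ergodic theorem there are $N>L+1$ and a set $W$ of words such that
\begin{equation}\label{eq:test}
\Pr\bigl(x_{(L,N)}\in W,\ x'_{(L,N)}\notin W\bigr)\ge1-\frac p{2(q+1)}.
\end{equation}

\emph{Splicing.} Put $n=(q+1)N$ and cut $\mathbb Z$ into blocks $[bn,(b+1)n)$. Let the variables $J_b$ be uniform on $\{1,\dots,q\}$, independent of each other and of $(x,x')$. The \emph{window} of block $b$ is $V_b=bn+J_bN+[0,L]$. Call the block \emph{active} if $(x,x')$ has a bi-transition on $V_b$, which happens with probability $p$.

Let $\epsilon_0\in\{0,1\}$ be a fair coin independent of everything else. Define $\epsilon_b$ for all $b\in\mathbb Z$ by requiring that $\epsilon_{b+1}\ne\epsilon_b$ exactly when block $b$ is active. Write $x^0=x$ and $x^1=x'$. In block $b$, let $z$ follow $x^{\epsilon_b}$ before the window and $x^{\epsilon_{b+1}}$ after it. In an inactive window, $z$ keeps following $x^{\epsilon_b}$. In an active window, it crosses over along a word of a bi-transition, chosen by a fixed rule from the two words in the window. Define $z'$ in the same way from the sequence $1-\epsilon_b$.

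Since $\epsilon_1$ is again a fair coin independent of $(x,x',J)$, the construction is stationary under the shift by one block. The points $z,z'$ lie in $\pi^{-1}(y)$ and have the same $\sigma^n$-invariant law $\eta$. By Lemma~\ref{lem:open}, $z$ is equivalent to $x$ or to $x'$, so $z\in B_i$ almost surely. Hence $\bar\eta=\frac1n\sum_{t=0}^{n-1}\sigma^t\eta$ belongs to $\cS_i$.

\emph{Entropy.} Call block $b$ \emph{good} if it is active and, on each of the intervals $bn+jN+(L,N)$ with $0\le j\le q$, the word of $x$ is in $W$ and the word of $x'$ is not. By \eqref{eq:test}, this has probability at least $p/2$. In a good block $J_b$ can be read from $z$: it is the first $j$ at which membership of the word of $z$ in $W$ differs from that at $j=0$. Put $J_b^*=0$ if the block is good and $J_b^*=J_b$ otherwise, and let
\[
s_b=(\epsilon_b,\ x_{V_b},\ x'_{V_b},\ J_b^*),
\]
where the two words are recorded without their position. Then
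\[
H(s_0)\le2\log2+2(L+1)\log|\cA|+(1-p/2)\log q.
\]
Together with the $b$-th blocks of $z$ and $z'$, the variable $s_b$ determines $J_b$ and $\epsilon_{b+1}$, and hence the $b$-th blocks of $x$ and $x'$.

Write $h(\,\cdot\mid y)$ for entropy per block conditioned on $y$. Thus $h(x\mid y)=n(h(\mu)-h(\nu))$, similarly for $x'$, and $h(z\mid y)=h(z'\mid y)=n(h(\bar\eta)-h(\nu))$. Given $y$, the processes $x,x',J$ are independent. Therefore
\[
h(x\mid y)+h(x'\mid y)+\log q=h(x,x',J\mid y)\le2h(z\mid y)+H(s_0).
\]

\emph{Potential.} On each of the two intervals of $[0,n)\setminus V_0$, the pair $(z,z')$ agrees with $(x,x')$ or with $(x',x)$. So the sum of $f(\sigma^tz)+f(\sigma^tz')$ over $0\le t<n$ differs from the corresponding sum for $x,x'$ by at most $4D+4(L+1)\|f\|_\infty$. Taking expectations and adding the entropy estimate, we get
\[
2nP_f(\bar\eta)\ge nP_f(\mu)+nP_f(\mu')+\frac p2\log q-K,
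\]
where $K=2\log2+4D+(L+1)(2\log|\cA|+4\|f\|_\infty)$. Neither $p$ nor $K$ depends on $q$. For large $q$ this contradicts the maximality of $\mu$ and $\mu'$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:unique} now give the formula in terms of class maximal measures.

\begin{corollary}\label{cor:maximal}
Let $\pi:X\to Y$ be a factor code on a shift of finite type and $\nu$ an ergodic measure on $Y$. Each family of ergodic lifts of $\nu$ contains exactly one class maximal measure, and the multiplicities of these measures add up to the class degree of $\nu$. The same holds with entropy replaced by $P_f$, for any $f$ satisfying Bowen's condition.
\end{corollary}

An ergodic lift that maximizes $P_f$ among all lifts also does so within its own $\cS_i$. So the corollary contains the bounds of \cite{AQ,Yoo14,AAY} as well.

\end{document}
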